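\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Hyperbolicity of the truncated elliptical billiard\\ in the whole region of elongated shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ellipse cut symmetrically by two lines parallel to an axis defines a two-parameter family of convex billiards. Numerical work of Lopac and \v Simi\'c indicates that all elongated members of this family are chaotic, but hyperbolicity has been proved only in a small part of that region. We prove that the Lyapunov exponents are nonzero almost everywhere if and only if the arcs are elongated or circular, and that these billiards have no elliptic periodic orbits. The proof rests on an exact formula for the increase of a quadratic form during an arbitrary series of reflections on the arcs. When the foci lie in the central rectangle, the billiard is also shown to be Bernoulli, which enlarges the known region of ergodicity. Ergodicity of the remaining elongated shapes is left open.
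\end{abstract}

\maketitle

\section{Introduction}

Planar billiards are among the simplest Hamiltonian systems in which a change of shape turns regular motion into chaos. Sinai \cite{Sinai} established chaos for dispersing walls, and Bunimovich \cite{Bun} for suitably placed circular arcs. The invariant cones of Wojtkowski \cite{Woj}, the quadratic forms of Markarian \cite{Mar} and the focusing arcs of Donnay and Bunimovich \cite{Don,BunAF} extended the theory to noncircular walls. Del Magno and Markarian \cite{DMB} proved the Bernoulli property for a large class of such tables. These results require the arcs to be absolutely focusing and sufficiently separated. Other tables have to be treated one family at a time, as was recently done for asymmetric lemons \cite{BZZ,FH}.

The truncated elliptical billiard (TEB) was introduced by Del Magno \cite{DM}. In the parametrization of Lopac and \v Simi\'c \cite{LS}, its horizontal diameter is $2$ and its corners are $(\pm\delta,\pm\gamma)$, with $0<\delta<1$ and $\gamma>0$. The arcs are elongated, circular or flattened according as $\delta^2+\gamma^2$ is smaller than, equal to or larger than $1$. Within the elongated region, Del Magno proved
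\[
\text{hyperbolicity for }\ \gamma>1-\delta^2,\ \delta>1/\sqrt2;\qquad
\text{ergodicity for }\ \gamma>(1-\delta^2)/\delta .
\]
We know of no later extension of these ranges. From Poincar\'e plots, box counting and the stability of a few short orbits, Lopac and \v Simi\'c concluded that all elongated shapes are chaotic and have only unstable or neutral periodic orbits.

In the present paper we prove this conclusion, with chaos understood as hyperbolicity, and we enlarge the region of ergodicity.

\begin{theorem}\label{T1}
The Lyapunov exponents of the TEB are nonzero almost everywhere if and only if $\delta^2+\gamma^2\le1$. In that case no periodic orbit is elliptic, and every periodic orbit that meets both an arc and a flat side is hyperbolic.
\end{theorem}

\begin{theorem}\label{T2}
If $1-\delta^2\le\gamma<\sqrt{1-\delta^2}$, the billiard map is Bernoulli. In particular it is ergodic and mixing.
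\end{theorem}

The circular case of Theorem \ref{T1} is classical \cite{Bun} and the flattened case is elementary, so the new part is the elongated region. The use of an increasing quadratic form comes from \cite{Woj,Mar}, and the use of integrable motion to control long series of reflections comes from \cite{Don}. The new ingredient is to measure beams on the minor axis and to treat a whole series of reflections, on both arcs, as a single step. This gives the identity (\ref{key}), which needs no focusing condition on the arcs.

Section II describes the table and the motion in the ellipse. Section III derives the identity and proves Theorem \ref{T1}. Section IV proves Theorem \ref{T2}, and Section V discusses what remains open.

\section{Geometrical properties of the table and of its trajectories}

\subsection{The table and the phase space}

The table is
\[
x^2+y^2/b^2\le1,\quad |y|\le\gamma,\qquad\text{where}\quad b=\gamma/\sqrt{1-\delta^2}.
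\]
We put $c^2=1-b^2$. The elongated shapes are those with $c^2>0$, and their foci are $(\pm c,0)$.

An oriented line is described by its direction $(\cos\phi,\sin\phi)$ and by $p=y\cos\phi-x\sin\phi$. For a nonvertical line we also use
\[
m=p/\cos\phi,\qquad s=\sin\phi,\qquad \kappa=|\cos\phi| ,
\]
so that $m$ is the height at which it crosses the $y$-axis. All reflections preserve the area form $dp\wedge d\phi=dm\wedge ds$. Reflections in the ellipse also preserve the classical integral
\begin{equation}\label{lam}
\lambda=p^2-c^2s^2=m^2(1-s^2)-c^2s^2 .
\end{equation}
For $c^2>0$, a line has $\lambda<0$ exactly when it passes between the foci.

The phase space $\M$ consists of four compact pieces, formed by the outgoing unit vectors on the four sides.
\begin{itemize}
\item On an arc we write $(x,y)=(\cos\eta,b\sin\eta)$ and use $\eta$ and the angle $\theta\in[0,\pi]$ with the tangent. The norm is $|d\eta|+|d\theta|$.
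\item On a flat side we use the coordinates $(\phi,p)$ of the outgoing line, so the piece is a lens bounded by two sinusoids. The norm is $|d\phi|+|dp|$.
\end{itemize}
The billiard map $T$ is undefined on the null set of orbits that hit a corner. It is semialgebraic in suitable charts. By the \L ojasiewicz inequality, its derivatives grow at most like a negative power of the distance to the singularities and to $\partial\M$. Hence the Katok--Strelcyn theory \cite{KS} applies.

\subsection{Flights and passages}

A chord from a flat side to an arc is an \emph{entry line}, and a chord from an arc to a flat side is an \emph{exit line}. A \emph{passage} leads from an entry line to the next exit line. A \emph{flight} leads from an exit line to the next entry line. We denote by $\F$ the open set of nonvertical phase points on the flat sides.

On nonvertical lines consider the quadratic form
\begin{equation}
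Q=dm\,ds .
\end{equation}
It is positive when the infinitesimal beam diverges as it crosses the $y$-axis. Time reversal changes its sign. A reflection in a flat side acts by $(m,s)\mapsto(\pm2\gamma-m,-s)$. It therefore preserves $Q$ and lowers $m\sgn s$ by $2\gamma$.

Call a line \emph{inward} if $ms<0$ and \emph{outward} if $ms>0$.

\begin{lemma}\label{sign}
Entry lines are inward and exit lines are outward.
\end{lemma}

\begin{proof}
By symmetry, consider an exit line from the left arc to the upper side, with slope $k>0$. It starts at a point with $x\le-\delta$, $y\ge-\gamma$, so $m\ge k\delta-\gamma$. It ends at a point with $x<\delta$, $y=\gamma$, so $m>\gamma-k\delta$. Adding gives $m>0$. Entry lines are reversed exit lines.
\end{proof}

\subsection{Motion in the ellipse}

Let $c^2\ge0$. Introduce elliptic coordinates $x=\sqrt{c^2+r^2}\cos\eta$, $y=r\sin\eta$, and the time $d\tau=dt/(r^2+c^2\sin^2\eta)$. Free motion at unit speed separates:
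\begin{equation}\label{sep}
\dot r^2=(c^2+r^2)(r^2-\lambda),\qquad \dot\eta^2=\lambda+c^2\sin^2\eta .
\end{equation}
For $\lambda<0$ we keep $\eta\in(0,\pi)$ and let $r$ change sign on the focal segment. A reflection at $|r|=b$ reverses $\dot r$ and does not affect the pendulum motion of $\eta$. At the reflection,
\begin{equation}\label{theta}
\lambda=b^2-(b^2+c^2\sin^2\eta)\sin^2\theta .
\end{equation}

For $\lambda\ne0$ put
\[
w(r)=[(c^2+r^2)(r^2-\lambda)]^{-1/2},\qquad \tilde w(t)=(\lambda+c^2\sin^2t)^{-1/2}.
\]
Let $r_*$ and $t_*$ be the smallest nonnegative values at which the radicands are nonnegative. Thus $r_*=0$ for $\lambda<0$, and $t_*=0$ for $\lambda>0$. The substitution $r^2=(\lambda+c^2\sin^2t)/\cos^2t$ turns $w\,dr$ into $\tilde w\,dt$. By (\ref{lam}) it sends $r=|m|$ to $t=\arcsin|s|$. Define
\begin{equation}\label{u}
I=\int_{r_*}^\infty w\,dr=\int_{t_*}^{\pi/2}\tilde w\,dt,\qquad
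u=\frac1{2I}\int_{r_*}^{|m|}w\,dr=\frac1{2I}\int_{t_*}^{\arcsin|s|}\tilde w\,dt ,
\end{equation}
and let $\rho(\lambda)\in(0,1)$ be the value of $2u$ at $|m|=b$. By (\ref{sep}), these quantities have the following meaning.
\begin{itemize}
\item Successive zeros of $\cos\eta$, that is, crossings of the $y$-axis, are a time $2I$ apart.
\item Successive reflections are a time $2I\rho$ apart, and $|r|$ is minimal halfway between them.
\item An inward line crosses the $y$-axis a time $2Iu$ before the minimum of $|r|$. An outward line crosses it a time $2Iu$ after the minimum.
\end{itemize}

We regard $u$ as a function of $(|m|,\lambda)$ when $\lambda<0$, and of $(|s|,\lambda)$ when $\lambda>0$. The subscript $\lambda$ denotes the corresponding partial derivative. With
\[
\alpha=2|m|(1-s^2),\qquad \beta=2(c^2+m^2)|s| ,
\]
equations (\ref{lam}) and (\ref{u}) give
\begin{equation}\label{partials}
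d\lambda=\alpha\,d|m|-\beta\,d|s|,\qquad
\frac{\partial u}{\partial|m|}=\frac1{\beta I}\ \ (\lambda<0),\qquad
\frac{\partial u}{\partial|s|}=\frac1{\alpha I}\ \ (\lambda>0).
\end{equation}

Monotonicity of the rotation number $\rho$ is known \cite{CR,DR}. We need it together with the monotonicity of $u$, and with a lower bound.

\begin{lemma}\label{mono}
For $\lambda<0$ we have $u_\lambda\ge0$ and $\rho_\lambda>0$. For $\lambda>0$ we have $u_\lambda\le0$ and $\rho_\lambda<0$. In both cases $I|\rho_\lambda|\ge C^{-1}(b^2-\lambda)^{-1/2}$, where $C$ depends only on $b$.
\end{lemma}

\begin{proof}
For $\lambda<0$ the function $g=\partial_\lambda\log w=1/[2(r^2-\lambda)]$ decreases in $r$. Therefore
\[
2I^2u_\lambda=\int_0^{|m|}\!\!\int_{|m|}^\infty w(r)w(\bar r)\,[g(r)-g(\bar r)]\,d\bar r\,dr\ge0 .
\]
Take $|m|=b$ and keep only $\bar r\ge2b$. The three quantities $g(b)-g(2b)$, $\int_{2b}^\infty w$ and $I^{-1}\int_0^bw$ are bounded away from zero for $-c^2<\lambda<0$. Hence so is $I\rho_\lambda$.

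For $\lambda>0$ the function $\partial_\lambda\log\tilde w=-1/[2(\lambda+c^2\sin^2t)]$ is nondecreasing in $t$, and the same formula gives $u_\lambda\le0$. The value $|m|=b$ corresponds to $|s|=\sqrt{b^2-\lambda}$, and there $\alpha\le2b$. By (\ref{partials}), $-I\rho_\lambda\ge1/(2b\sqrt{b^2-\lambda})$.
\end{proof}

It follows that the set $\mathcal R=\{0\}\cup\{\lambda:\rho(\lambda)\in\mathbb Q\}$ is countable. If $\lambda\notin\mathcal R$, the reflection times are dense modulo $2I$. The orbit in the full ellipse then has reflections arbitrarily close to the ends of the minor axis, and these have been cut off. So
\begin{equation}\label{trap}
\text{a half-orbit that stays on the arcs has }\lambda\in\mathcal R .
\end{equation}

\section{Lyapunov exponents and periodic orbits}

\subsection{Billiards with $\delta\le\sqrt{1-\gamma^2}$}

\subsubsection{The derivative of a passage}

Write a tangent vector as $X=(\sgn m)\,dm$, $Y=(\sgn m)\,ds$, so that $Q=XY$. A flight changes $(X,Y)$ at most by an overall sign. Unprimed quantities will refer to the first line of a passage and primed ones to the last. By (\ref{partials}), the conserved variation $\ell=d\lambda$ equals
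\begin{equation}\label{ell}
\ell=\alpha X+\beta Y=\alpha'X'-\beta'Y' .
\end{equation}

\begin{lemma}\label{pass}
Consider a trajectory in the full ellipse with $n\ge1$ reflections, whose first line is inward and whose last line is outward. Then $\lambda\neq0$, and there is a number $e\ge nI|\rho_\lambda|>0$ such that, up to an overall sign of $(X',Y')$,
\begin{align}
\frac{Y'}{\alpha'}&=\frac Y\alpha+e\ell, & \alpha'X'&=\ell+\beta'Y' &&(\lambda>0),\label{ellip}\\
\frac{X'}{\beta'}&=\frac X\beta+e\ell, & \beta'Y'&=\ell+\alpha'X' &&(\lambda<0).\label{hyp}
\end{align}
Consequently, for every tangent vector,
\begin{equation}\label{key}
Q'-Q=e\ell^2+
\begin{cases}
(\beta/\alpha)\,Y^2+(\beta'/\alpha')\,Y'^2, & \lambda>0,\\[2pt]
(\alpha/\beta)\,X^2+(\alpha'/\beta')\,X'^2, & \lambda<0 .
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
An inward line with $\lambda=0$ exists only for $c>0$. It crosses the $y$-axis and then reaches a focus. It is reflected towards the other focus, so the next line is again inward. Hence $\lambda\ne0$.

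Extend the first and the last line to the $y$-axis. The time between these two crossings is $2I(u+n\rho+u')$, and it must be a multiple of $2I$. Thus
\begin{equation}\label{phase}
u+n\rho+u'\in\mathbb Z .
\end{equation}
By Lemma \ref{mono} the three terms in
\[
e=I\,|u_\lambda+n\rho_\lambda+u'_\lambda|
\]
have the same sign, so $e\ge nI|\rho_\lambda|$. We have $d|m|=X$, $d|s|=-Y$, $d|m'|=X'$ and $d|s'|=Y'$. Differentiating (\ref{phase}) with the help of (\ref{partials}) gives
\[
-\frac Y\alpha+\frac{Y'}{\alpha'}-e\ell=0\quad(\lambda>0),\qquad
\frac X\beta+\frac{X'}{\beta'}+e\ell=0\quad(\lambda<0).
\]
Together with (\ref{ell}), the first relation gives (\ref{ellip}). The second gives (\ref{hyp}) after $(X',Y')$ is replaced by its negative.

For $\lambda>0$ we now have
\[
X'Y'=\frac{Y'}{\alpha'}(\ell+\beta'Y')=\Big(\frac Y\alpha+e\ell\Big)\ell+\frac{\beta'}{\alpha'}Y'^2 .
\]
Inserting $\ell=\alpha X+\beta Y$ in the term $Y\ell/\alpha$ yields (\ref{key}). The case $\lambda<0$ is the same with $X,\alpha$ and $Y,\beta$ interchanged.
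\end{proof}

By Lemma \ref{sign}, this applies to every passage of the TEB. Thus $Q$ never decreases between points of $\F$. Moreover, each passage acts on $(X,Y)$, up to sign, by a matrix with four positive entries.

\subsubsection{The Lyapunov exponents}

The level sets of $\lambda$ and the set of vertical lines have measure zero. By (\ref{trap}), almost every orbit therefore contains infinitely many passages. If $X,Y>0$, then $\ell^2\ge4\alpha\beta XY$, and (\ref{key}) gives
\[
Q'\ge(1+4e\alpha\beta)\,Q .
\]
Let $G=\min\{1,\log(1+4e\alpha\beta)\}$ on entry lines and $G=0$ elsewhere. The Birkhoff average $\bar G$ is positive almost everywhere. Indeed, $G$ vanishes almost everywhere on the invariant set $\{\bar G=0\}$, whereas almost every orbit meets $\{G>0\}$.

Almost every point of $\F$ returns infinitely often to some compact subset of $\F$, and there $Q(v)\le C\|v\|^2$. So the largest exponent is at least $\bar G/2>0$. The other exponent is its negative, because area is preserved.

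By \cite{KS} it follows that the entropy is positive, and that $\M$ is, modulo a null set, an at most countable union of ergodic components of positive measure.

\subsubsection{The periodic orbits}

Suppose a periodic orbit meets both an arc and a flat side. Up to sign, its stability matrix $A$ has positive entries, and its determinant is $1$. Hence
\[
|{\rm Tr}A|\ge2\sqrt{A_{11}A_{22}}=2\sqrt{1+A_{12}A_{21}}>2 ,
\]
and the orbit is hyperbolic.

Orbits confined to the flat sides are vertical and neutral. An orbit confined to the arcs with $\lambda\neq0$ has a stability matrix that preserves $d\lambda\neq0$, so it is neutral. The bow-tie and rectangular orbits of \cite{LS} are of this kind. For $\lambda=0$ the only periodic orbits are the major axis, which is hyperbolic, and the diameters of the circle, which are neutral.

\subsection{Billiards with $\delta>\sqrt{1-\gamma^2}$}

Here $\lambda=p^2+(b^2-1)s^2$ has a strict minimum on the horizontal diameter. For small $\epsilon$, lines with $\lambda<\epsilon$ miss the flat sides and form an invariant open set. On it the Hamiltonian vector field of $\lambda$ is invariant, bounded and almost everywhere nonzero. By recurrence the exponents vanish almost everywhere on this set. This is the island around the two-bounce orbit seen in \cite{LS}, and it completes the proof of Theorem \ref{T1}.

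\section{Ergodicity of billiards with $1-\delta^2\le\gamma<\sqrt{1-\delta^2}$}

The condition in the title is equivalent to $0<c\le\delta$, which we now assume. The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on the table, and $A\asymp B$ means that both $A\lesssim B$ and $B\lesssim A$.

\subsection{The local ergodic theorem}

We use the theorem of Del Magno and Markarian \cite[Theorem 4.1]{LET}, which extends that of Liverani and Wojtkowski \cite{LW}. We state it for our map and for the continuous invariant cone field $\{Q\ge0\}$ on $\F$.

Let $R_k^\pm$ be the union of $\partial\M$ with the set where $T^{\pm k}$ is undefined. Let $S^\pm$ be the closure of $R_1^\pm\setminus\partial\M$. An interior point $z$ is \emph{sufficient} if some iterate $T^lz$ has a neighborhood $U$ with the following properties for some $K>0$: $U\cap R_K^-=\emptyset$, both $U$ and $T^{-K}U$ lie in $\F$, and at each point of $T^{-K}U$,
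\[
\inf_{Q(v)>0}Q(DT^Kv)/Q(v)>9 .
\]
The theorem has four hypotheses, each required together with its time reverse.
\begin{description}
\item[L1.] Each $R_k^-$ is a finite union of compact arcs of $C^2$ curves, meeting only at their ends.
\item[L2.] In $T^{-K}U$, the tangents of these arcs satisfy $Q\ge0$.
\item[L3.] For almost every $y\in S^-$, with respect to arc length, and every $A>0$, there are a neighborhood $V$ of $y$, an integer $n$ with $V\cap R_n^+=\emptyset$, and a continuous invariant cone field on $V\cup T^nV$. This field is jointly invariant with $\{Q\ge0\}$, meaning that the dynamics maps each field into the other. It satisfies $Q(DT^nv)\ge A\|v\|^2$ for all $v$ in its cones over $V$.
\item[L4.] There are $\xi,B>0$ such that for almost every $y\in U$ the following holds. If $v$ is tangent at $z$ to the unstable manifold of $y$, and $T^{-k}z$ is within $\xi$ of $S^-$, then $\|DT^{-k}v\|\le B\|v\|$.
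\end{description}
The conclusion is that a neighborhood of the sufficient point lies, modulo a null set, in one \emph{Bernoulli component}. These are the cyclically permuted parts of an ergodic component on which the corresponding power of $T$ is Bernoulli.

The time-reversed hypotheses follow from the direct ones by the reversibility of the billiard, so we check only the direct ones.

\subsection{Orbits through the corners}

\begin{lemma}\label{corner}
Consider the orbits that start at a corner, parametrized by their initial direction. At every point of $\F$, the tangent vector of this family has $Q>0$.
\end{lemma}

\begin{proof}
Take the corner $(\delta,\gamma)$. A chord directed to the left has $m=\gamma+\delta s/\sqrt{1-s^2}$, so $Q>0$. If it ends on a flat side we are done. If it ends on the left arc, it passes above the opposite corner. It is then inward, and Lemma \ref{pass} gives $Q'>0$ on the exit line.

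A chord directed to the right ends on the right arc and is inward. Its line crosses the $x$-axis at $x>\delta\ge c$, so $\lambda>0$. Turn the chord towards the tangent of the arc. Then $Y>0$, and $\ell>0$ by (\ref{theta}). By (\ref{ellip}), $Y'>0$ and $X'>0$ on the exit line. Afterwards $Q$ does not decrease.
\end{proof}

Call a half-orbit \emph{good} if it avoids the corners and contains infinitely many passages.

\begin{lemma}\label{count}
The following hold apart from countably many orbits.

(a) An orbit that starts at a corner has a good future.

(b) An orbit that meets an arc and has no good half stays on the arcs and has $\lambda\in\mathcal R$.
\end{lemma}

\begin{proof}
Suppose an orbit contains a point $z\in\F$ and its past is not good. By (\ref{trap}), it comes either from a corner or from an exit line with $\lambda\in\mathcal R$. Along a level curve of $\lambda$ on exit lines we have $\alpha'X'=\beta'Y'$, so $Q>0$. With Lemma \ref{corner}, this shows that $z$ lies on one of countably many smooth curves along which $Q>0$. If the future of $z$ is not good either, $z$ also lies on one of countably many curves along which $Q<0$. The two families are transversal, so there are only countably many such $z$.

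Next consider orbits that never meet a flat side. Among the orbits of the ellipse that start at a given corner, the position of the $n$th reflection is analytic in $\theta\in(0,\pi)$. It is not constant, since it advances by $0$ as $\theta\to0$ and by $n$ turns as $\theta\to\pi$. So only countably many orbits join two corners. All other orbits in question have $\lambda\in\mathcal R$ by (\ref{trap}). By (\ref{theta}), only countably many of these start at a corner.
\end{proof}

\subsection{Growth of tangent vectors}

The quantity
\[
N=\kappa|X|+|Y|/\kappa^2
\]
is constant during a flight. We have $|ds|=\kappa|d\phi|$ and $\cos^2\!\phi\,dm=\cos\phi\,dp+ps\,d\phi$. Hence, on every line of the flight,
\begin{equation}\label{norms}
4|Q|\le N^2,\qquad |d\phi|+|dp|\lesssim N\lesssim(|d\phi|+|dp|)/\kappa .
\end{equation}

We first collect some facts on entry and exit lines. Such a line meets an arc, so (\ref{sep}) gives $\lambda+c^2\ge c^2\delta^2$. It also meets a flat side, so $\big||m|-\gamma\big|\le\delta|s|/\kappa$. Hence there is $s_0>0$ such that $|s|\le s_0$ implies $\lambda\ge\gamma^2/2$. Also
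\[
p^2=\lambda+c^2s^2=\frac{(\lambda+c^2)m^2}{c^2+m^2},\qquad
\alpha=2|p|\kappa,\qquad \beta=\frac{2(\lambda+c^2)|s|}{\kappa^2}.
\]
Therefore $|p|\gtrsim1$ if $\lambda>0$ or $|m|\gtrsim1$, and $|s|\ge s_0$ if $\lambda<0$. By Lemma \ref{mono}, $e\gtrsim1$.

Consider a passage with $X,Y\ge0$. Then $\ell\asymp|p|\kappa X+|s|Y/\kappa^2$. For $\lambda>0$ we distinguish $|s|\ge1/2$ from $|s|<1/2$. For $\lambda<0$ we distinguish $|m|\ge\gamma$ from $|m|<\gamma$. This gives
\begin{equation}\label{Nle}
N\lesssim\ell+Y/\alpha\quad(\lambda>0),\qquad N\lesssim\ell+X/\beta\quad(\lambda<0).
\end{equation}
On the exit line, $Y'/\alpha'\lesssim|d\phi'|$ if $\lambda>0$, and $X'/\beta'\lesssim\kappa'^2X'\lesssim|d\phi'|+|dp'|$ if $\lambda<0$. Combining these bounds with (\ref{ellip}), (\ref{hyp}) and (\ref{Nle}),
\begin{equation}\label{step}
N+e\ell\lesssim|d\phi'|+|dp'|\lesssim N' .
\end{equation}

\begin{lemma}\label{growth}
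Follow a nonzero vector with $Q\ge0$ from some flight onwards, and let $N_j$, $Q_j$ be the values on the successive flights. Then $N_k\gtrsim N_j$ for all $k\ge j$. If the future is good, then $Q_j\to\infty$.
\end{lemma}

\begin{proof}
Fix a small $\epsilon<\min(\gamma s_0,cs_0^2)$ and divide the passages into three types.

\emph{Type I:} $|ms|\ge\epsilon$ or $|m's'|\ge\epsilon$. We claim that $Q'-Q\gtrsim N^2$. In the first case $|p|,|s|\gtrsim1$, so $N\lesssim\ell$ and (\ref{key}) suffices. In the second case $\alpha'\beta'=4|m's'|(\lambda+c^2)\gtrsim1$. The last term of (\ref{key}) is at least $\alpha'\beta'(Y/\alpha)^2$ for $\lambda>0$, and at least $\alpha'\beta'(X/\beta)^2$ for $\lambda<0$. The claim then follows from (\ref{Nle}).

\emph{Type II:} both products are below $\epsilon$, and $\lambda>0$. If $|s|\ge s_0$, then $|m|<cs_0$ and $\lambda<0$. So here $|s|,|s'|<s_0$, whence $m^2,m'^2\ge\lambda\ge\gamma^2/2$ and $\sigma=|s|+|s'|\lesssim\epsilon$. Since $\alpha^2=4(\lambda+c^2s^2)(1-s^2)$, we have $\alpha'/\alpha=1+O(\sigma^2)$. Also $\alpha\asymp1$, $\beta\asymp|s|$ and $\beta'\asymp|s'|$. Then (\ref{ellip}) gives, with $C$ independent of $\epsilon$,
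\begin{equation}\label{II}
Y'\ge(1-C\sigma^2)Y+C^{-1}X,\qquad X'\ge(1-C\sigma^2)X+C^{-1}\sigma Y .
\end{equation}
For small $\epsilon$ it follows that $X'+Y'\ge X+Y$. On these flights $N\asymp X+Y$.

\emph{Type III:} both products are below $\epsilon$, and $\lambda<0$. Then $|s'|\ge s_0$ and $|m'|<\gamma$. The following flight lowers $m\sgn s$ by at least $2\gamma$. So the next entry line has $|m|\ge\gamma$ and $|s|\ge s_0$, and the next passage is of type I.

Starting from flight $j$, go through passages of type II as long as possible, up to a flight $i\le k$. Then $N_i\gtrsim N_j$. If $i<k$ and the next passage is of type I, then $N_k^2\ge4Q_k\ge4Q_{i+1}\gtrsim N_i^2$. If it is of type III, then $N_{i+1}\gtrsim N_i$ by (\ref{step}). Either $k=i+1$, or the preceding case applies to flight $i+1$. This proves the first assertion.

If infinitely many passages are of type I, each adds to $Q$ an amount $\gtrsim N_0^2$, so $Q_j\to\infty$. Otherwise all late passages are of type II. Suppose that $Q_j$ were bounded. Since $Q_{j+1}-Q_j\ge e\ell^2\gtrsim X_j^2$, we would have $X_j\to0$, while $Y_j$ stays away from zero. By (\ref{II}), the positive sequence $X_j$ would then be eventually nondecreasing, a contradiction.
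\end{proof}

Let $\mathcal V$ be a small neighborhood of the two phase points of the major axis. We choose it disjoint from a neighborhood of $S^\pm$, and such that no passage has its first reflection in $\mathcal V$.

\begin{lemma}\label{back}
Let $z\in\F$ have a good past. Let $v$ be a vector at $z$ which, with all its backward images, has $Q\ge0$ on every flight. Then $\|DT^{-k}v\|\lesssim\|v\|$ whenever $k>0$ and $T^{-k}z\notin\mathcal V$.
\end{lemma}

\begin{proof}
We first show that the vector $v_i$ at the $i$th reflection of a passage, if this reflection lies outside $\mathcal V$, satisfies
\begin{equation}\label{arc}
\|v_i\|\lesssim N+e\ell .
\end{equation}
By (\ref{theta}) and Lemma \ref{mono}, $1/\sin\theta\lesssim e$. When $\sin\theta$ is small, (\ref{theta}) therefore gives
\begin{equation}\label{dtheta}
|d\theta|\lesssim\sin\theta\,|d\eta|+e\ell .
\end{equation}
The incoming direction is $\phi=\phi_E(\eta)-\theta$, where $\phi_E$ is the direction of the tangent and $d\phi_E/d\eta\asymp1$. This proves (\ref{arc}) for $i=1$ when $\sin\theta$ is small. For other $\theta$, the coordinates $(\eta,\theta)$ have bounded derivatives with respect to $(\phi,p)$.

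Let $\Phi^t$ be the pendulum flow on $\zeta=(\eta,\dot\eta)$. Up to the symmetries $\eta\mapsto\pm\eta+j\pi$,
\[
\zeta_i=\Phi^t\zeta_1,\qquad t=2I\,[(i-1)\rho-q],
\]
for any integer $q$. Outside $\mathcal V$, every point reaches $\cos\eta=0$ in a bounded time, forward or backward. We can therefore choose $q$ so that $|t|\lesssim1$. Then $|d\zeta_i|\lesssim|d\zeta_1|+|t_\lambda|\ell$, where
\[
|t_\lambda|=|2I(i-1)\rho_\lambda+tI_\lambda/I|\lesssim e+|I_\lambda|/I .
\]
Away from $\lambda=0$ the last term is bounded. Near $\lambda=0$ the function $J=I(1-\rho)=\int_b^\infty w\,dr$ is smooth and positive, and $I\rho_\lambda=-J_\lambda+JI_\lambda/I$. So $|I_\lambda|/I\lesssim e$ in all cases, and $|d\zeta_i|\lesssim N+e\ell$. Since $\dot\eta=\sqrt{b^2+c^2\sin^2\eta}\,\cos\theta$, this bound and (\ref{dtheta}) give (\ref{arc}).

Now fix a small $\kappa_0$. If $\kappa\ge\kappa_0$ at $z$, then $N\lesssim\|v\|$ on the flight of $z$. The lemma follows from Lemma \ref{growth}, (\ref{norms}), (\ref{step}) and (\ref{arc}).

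If $\kappa<\kappa_0$, consider the exit line that begins the flight of $z$. It is steep and starts at $|x|\ge\delta$, so $|p'|\gtrsim1$. Both (\ref{ellip}) and (\ref{hyp}) give $e\ell\le Y'/\alpha'\lesssim|d\phi|$. Differentiating (\ref{lam}) then gives $|dp'|\lesssim|d\phi|$.

Along the flight $|d\phi|$ is constant, and $j$ reflections shift $p$, up to sign, by $2\gamma j\kappa$. So the norm after $j$ reflections is $\asymp(1+j)|d\phi|$. This bounds all earlier vectors of the same flight by a multiple of $\|v\|$. By (\ref{step}), the preceding passage has $N+e\ell\lesssim|d\phi|\le\|v\|$. The rest of the past is bounded as before.
\end{proof}

\subsection{Verification of the hypotheses}

Condition L2 is Lemma \ref{corner}.

For L1, note that $R_k^-$ is semialgebraic. It thus consists of finitely many arcs that meet only at their ends. Each arc not in $\partial\M$ is formed by orbits from a corner with a fixed sequence of sides. We must check smoothness at the ends. If no reflection on an arc becomes tangential in the limit, every step extends to a local analytic diffeomorphism, and we are done.

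Otherwise, consider the first reflection that becomes tangential. Its incoming chord starts at the initial corner or on a flat side. In the limit the chord shrinks to a corner and points along the arc, away from that corner. The remaining reflections, at most $k$ in number, therefore all lie on this arc. The billiard map of the ellipse extends analytically and invertibly across $\theta=0,\pi$. So it suffices to treat the first of these reflections.

If the chord starts at the corner, the curve is an image of $\{\eta={\rm const}\}$. If it starts on a flat side, the entry lines form an analytic curve with $Q\ge0$ up to its end. By (\ref{ell}), $\lambda$ is a regular parameter on it, so $\phi=f(\lambda)$ with $f$ analytic near $b^2$. The equation
\[
\phi_E(\eta)-\theta=f\big(b^2-(b^2+c^2\sin^2\eta)\sin^2\theta\big)
\]
determines $\eta$ as an analytic function of $\theta$ near the tangential value. This proves L1.

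For L3, Lemma \ref{count}(a) shows that all but countably many $y\in S^-$ have a good future. Let $j\ge0$ be the first time with $T^jy\in\F$. On a small neighborhood $V$ of $y$, pull back the cones $\{Q\ge0\}$ by $T^j$. Points of $V$ do not visit $\F$ before time $j$, so this field and the field on $\F$ are invariant and jointly invariant. By Lemma \ref{growth}, $Q(DT^nv)$ increases to infinity, along the visits to $\F$, for each nonzero $v$ in the closed cone at $y$. By Dini's theorem the divergence is uniform on unit vectors. Continuity gives L3 after shrinking $V$.

The same uniform divergence, together with $Q(v)\le C\|v\|^2$ at a given point of $\F$, shows that every interior point with a good future is sufficient.

For L4, take a typical $y\in U$. All points of its unstable manifold have the same past sequence of sides as $y$, so they lie in $\F$ and have a good past. Tangents to unstable manifolds lie in the invariant cones \cite{LET}. Thus Lemma \ref{back} gives L4.

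We conclude, using time reversal for good pasts, that every interior point with a good half-orbit has a neighborhood in one Bernoulli component. We call this component the \emph{label} of the point. The label is locally constant.

\subsection{From local to global ergodicity}

Let $\M_R$ be the piece of $\M$ on the right arc. The four branches of $\{\lambda=0\}$ divide its interior into four sectors. Each sector is foliated by connected level arcs of $\lambda$, one for each $\lambda$ in an interval. By Lemma \ref{count}(b), all but countably many of these arcs consist entirely of labeled points. Each such arc has a single label.

Every level arc contains at least one labeled point. To see this, measure the pendulum time from a zero of $\cos\eta$ in units of $2I$. The level arc occupies an interval $(\nu,1-\nu)$ of $\mathbb R/\mathbb Z$, and the removed caps occupy $(-\nu,\nu)$. The billiard map of the ellipse adds $\rho\in(0,1)$, so it sends an open subarc into the caps. The chords of this subarc end on a flat side. By Lemma \ref{count}(b), all but countably many of them are labeled.

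A neighborhood of a labeled point meets all nearby level arcs. So the label is locally constant as a function of $\lambda$, and each sector has a single label.

Chords through the right focus that start on the upper side, near its left end, reach the right arc. They give an open subarc of one branch of $\{\lambda=0\}$, which contains labeled points by Lemma \ref{count}(b). Reflection in the $x$-axis and time reversal give labeled points on the other three branches. Hence the four sectors have the same label.

Thus $\M_R$ lies, modulo a null set, in one Bernoulli component $E$. Since $\M_R\cap T\M_R$ has positive measure, $TE=E$. Every flight joins the two arcs, so almost every orbit visits $\M_R$, and $E$ has full measure. This proves Theorem \ref{T2}.

\section{Discussion and conclusions}

The circular arcs are the exact boundary of hyperbolicity for the truncated elliptical billiard. The region of proved hyperbolicity, previously about $8\%$ of the area of the quarter disk $\delta^2+\gamma^2<1$, is now the whole of it. Two facts combine to produce this. The symmetric truncation forces every entry line to be inward and every exit line to be outward. The monotonicity of $u$ and $\rho$ then makes every term of (\ref{key}) nonnegative, for elliptical and hyperbolic caustics alike. The argument requires both arcs to lie on one ellipse, so it does not apply to the elliptical stadium, where islands do occur for elongated shapes \cite{LS}.

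The result on ergodicity is partial. It raises the proved region from about $6\%$ to about $15\%$ of the quarter disk, and includes shapes arbitrarily close to the full circle. For $\gamma<1-\delta^2$ we obtain only hyperbolicity and a countable decomposition into ergodic components of positive measure. The assumption $c\le\delta$ enters only through Lemma \ref{corner}. When $c>\delta$, a chord from a corner to the adjacent arc can pass between the foci, and (\ref{hyp}) no longer determines the sign of $Q'$. Lemmas \ref{growth} and \ref{back} remain valid there. Controlling this one family of singular orbits is what is still needed to prove ergodicity for all elongated shapes.

\end{document}
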